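\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bt}{\mathbf t}
\newcommand{\bn}{\mathbf n}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\vep}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title{A monotonicity formula\\ for anisotropic curve shortening\\ in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend Huisken's monotonicity formula to closed immersed plane curves which move by curvature with an arbitrary smooth, centrally symmetric anisotropy. The Lagrange function is obtained by the method of Zelenyak and Matano, from invariant tori of the characteristic equation, and may have an integrable singularity at the centre of rescaling. A smooth positive Lagrange function exists only for linear images of the isotropic flow. This solves a problem of Mikayelyan. In every dimension, it follows that smooth monotonicity formulas single out the Euclidean norms.
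\end{abstract}

\section{Introduction and main results}\label{s1}

We study the anisotropic curve shortening flow
\begin{equation}\label{flow}
\gamma_t\cdot\bn=g(\theta)\kappa
\end{equation}
of smooth closed immersed curves $\gamma(t,\cdot):S^1\to\R^2$, $0\le t<T$. Here $\bt=(\cos\theta,\sin\theta)$ is the unit tangent, $\bn=(-\sin\theta,\cos\theta)$ the normal, $s$ arclength, and $\kappa=\theta_s$ the curvature. The \emph{anisotropy} $g$ is positive, of class $C^\infty$, and satisfies
\begin{equation}\label{even}
g(\theta+\pi)=g(\theta).
\end{equation}
In other words, the flow commutes with reflections of the parameter circle $S^1$. This is the case for the curvature flow of any smooth elliptic norm; see \eqref{amcf} below.

To analyse the flow near a point $x_0$ and a time $t_0$ one passes to \emph{similarity variables}
\begin{equation}\label{sim}
y=\frac{\gamma-x_0}{\sqrt{2(t_0-t)}},\qquad \tau=-\tfrac12\log\big(2(t_0-t)\big).
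\end{equation}
We write $y=k\bt-h\bn$, so that $h=-y\cdot\bn$ and $k=y\cdot\bt$. The rescaled curves $\Gamma_\tau$ move with normal velocity
\begin{equation}\label{resc}
y_\tau\cdot\bn=W:=g(\theta)\kappa-h .
\end{equation}
Curves with $W\equiv0$ are called \emph{shrinkers}. They generate the self-similarly contracting solutions of \eqref{flow}. A \emph{monotonicity formula} consists of a Lyapunov function
\begin{equation}\label{V}
V(\Gamma)=\int_\Gamma F(y,\theta)\,ds
\end{equation}
and a positive weight $\rho$, such that all solutions of \eqref{resc} satisfy
\begin{equation}\label{mono}
V(\Gamma_{\tau_2})-V(\Gamma_{\tau_1})=-\int_{\tau_1}^{\tau_2}\!\int_{\Gamma_\tau}\rho(y,\theta)\,W^2\,ds\,d\tau .
\end{equation}
For $g\equiv1$, Huisken \cite{Hu} discovered that $F=\rho=e^{-|y|^2/2}$ has this property. His formula is the reason why singularities of the isotropic flow are modelled on shrinkers. It also covers
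\begin{equation}\label{quad}
g(\theta)=1/Q(\bt),\qquad Q\ \text{a positive definite quadratic form},
\end{equation}
because \eqref{flow} is then the isotropic flow of the Euclidean metric $Q$.

No such formula seems to be known for any other anisotropy. Convex curves, and embedded curves, have been treated by different means \cite{Ga,An,Oa,CZ}. For the existence theory of immersed curves see \cite{Ang,MNP}. In the stationary problem of anisotropic minimal surfaces, Allard \cite{Al} showed that the classical monotonicity formula is essentially confined to linear images of the area integrand. See \cite{DR} for a recent account, and \cite{Ph} for a formula under a sign condition on the norm.

For scalar parabolic equations on an interval, on the other hand, Zelenyak \cite{Ze} and Matano \cite{Ma} gave a general recipe for Lyapunov functions. The weight must solve a linear transport equation whose characteristics are the equilibria, and the Lagrange function is recovered by integration. On a circle the recipe breaks down in general. Fiedler, Grotta-Ragazzo and Rocha \cite{FGR} observed that it can be carried out under $O(2)$ symmetry, where the equilibrium equation has a first integral. Mikayelyan \cite{Mi} applied Zelenyak's method to \eqref{resc} and derived the transport equation
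\begin{equation}\label{transport}
g\,\bt\cdot\nabla_y\rho+h\rho_\theta+k\rho=0 .
\end{equation}
For $g\equiv1$ he recovered Huisken's weight, and found a second weight $1/|h|$ for star-shaped curves. He left it as an open problem to find the counterpart of Huisken's solution for general $g$.

We approach this problem with the two ingredients of \cite{FGR}: reflection symmetry, and a first integral of the characteristics. Rotation symmetry is no longer available to supply the integral. We obtain it from Moser's twist theorem instead.

Let $M=\R^2\times\R/2\pi\Z$, with coordinates $(y,\theta)$. Shrinkers, closed or not, are the orbits of the complete \emph{characteristic vector field}
\begin{equation}\label{X}
X=\bt\cdot\nabla_y+\frac hg\,\partial_\theta
\end{equation}
on $M$. We denote its flow by $\Psi^s$. The reversal $\iota(y,\theta)=(y,\theta+\pi)$ maps $X$ to $-X$. Put
\begin{equation}\label{Istar}
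I_0:=|h|\,e^{-|y|^2/2},\qquad I_*:=\sup_{s\in\R}\,I_0\circ\Psi^s .
\end{equation}
A Borel function $I$ on $M$ is called an \emph{admissible integral} if it is invariant under $\Psi^s$ and $\iota$, and if
\begin{equation}\label{adm}
I_0\le I\le C I_0^\beta
\end{equation}
for some constants $C$ and $0<\beta\le1$. With such an integral we associate
\begin{equation}\label{F}
\rho:=\frac{I}{|h|},\qquad F(y,\theta):=\frac12\int_0^\pi (g\rho)(y,\theta+\alpha)\sin\alpha\,d\alpha .
\end{equation}
The values of $\rho$ at $h=0$ will not matter. We set $\rho:=e^{-|y|^2/2}$ there.

\begin{theo}\label{t1}
For every smooth $g>0$ with \eqref{even}, the function $I_*$ is an admissible integral. Continuous admissible integrals exist as well.

For any admissible integral, the functions \eqref{F} satisfy the monotonicity formula \eqref{V}, \eqref{mono} along all closed immersed solutions of \eqref{resc}. They obey the Gaussian bounds
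\begin{equation}\label{bounds}
\rho\ge e^{-|y|^2/2},\qquad (\min g)\,e^{-|y|^2/2}\le F\le C'|y|^{\beta-1}e^{-\beta|y|^2/2}.
\end{equation}
If $I$ is continuous, then $F$ is continuous for $y\neq0$.
\end{theo}

For $g\equiv1$ we have $XI_0=0$. Hence $I_*=I_0$, and \eqref{F} returns exactly Huisken's $F=\rho=e^{-|y|^2/2}$. For general $g$ the functional $V$ is finite on every closed immersed curve, and it decreases strictly unless the curve is a shrinker. The basic consequence of Huisken's formula therefore carries over. It requires neither convexity, nor embeddedness, nor a bound on the blow-up rate.

\begin{cor}\label{c1}
Rescale a closed immersed solution of \eqref{flow} on $[0,T)$ about any $x_0\in\R^2$ and $t_0=T<\infty$. Let $\mu_\tau$ be the arclength measure of $\Gamma_\tau$ on $\R^2$, counted with multiplicity. Then every sequence $\tau_j\to\infty$ has a subsequence such that $\mu_{\tau_j+\tau}\to\mu$ as Radon measures, for all $\tau\in\R$, with $\mu$ independent of $\tau$. The limit is the arclength measure of a closed shrinker, or of a finite, possibly empty, family of lines through the origin, in both cases with integer multiplicities.
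\end{cor}

The upper bound \eqref{bounds} allows $F$ to be singular at $y=0$. Our second theorem shows that some loss of regularity or positivity is unavoidable, whatever form the dissipation may take.

\begin{theo}\label{t2}
For smooth $g>0$ with \eqref{even}, the following are equivalent.
\begin{itemize}
\item[(a)] There is $F\in C^3(M)$ with $F(0,\cdot)>0$, such that \eqref{V} is nonincreasing along all closed immersed solutions of \eqref{resc}.
\item[(b)] Equation \eqref{transport} has a smooth positive solution on $M$.
\item[(c)] The anisotropy has the form \eqref{quad}.
\end{itemize}
\end{theo}

This implies a parabolic counterpart of Allard's theorem in all dimensions $n\ge1$. Let $\Phi$ be a norm on $\R^{n+1}$ which is smooth away from $0$ and \emph{elliptic}, i.e.\ $D^2\Phi(\nu)$ is positive definite on $\nu^\perp$. The mean curvature flow of $\Phi$ moves a hypersurface $\Gamma$ with unit normal $\nu$ at normal velocity $-\Phi(\nu)\dv_\Gamma D\Phi(\nu)$. In the variables \eqref{sim} the velocity becomes
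\begin{equation}\label{amcf}
W=-\Phi(\nu)\dv_\Gamma D\Phi(\nu)+y\cdot\nu .
\end{equation}

\begin{cor}\label{c2}
Let $F\in C^3(\R^{n+1}\times S^n)$ be positive and decay, together with its derivatives, faster than any power of $|y|$. Suppose $\int_\Gamma F(y,\nu)$ is nonincreasing along all closed oriented immersed solutions of \eqref{amcf}. Then $\Phi^2$ is a quadratic form.
\end{cor}

Section \ref{s2} adapts Matano's calculation to closed curves and isolates the role of the symmetry \eqref{even}. In section \ref{s3} we show that the characteristics are confined by invariant tori. Theorem \ref{t1} and corollary \ref{c1} are proved in sections \ref{s4} and \ref{s5}, theorem \ref{t2} and corollary \ref{c2} in sections \ref{s6} and \ref{s7}. Section \ref{s8} discusses variants and limitations.

\section{Matano's construction for curves}\label{s2}

The calculation of this section is the parametric version of \cite{Ma} and \cite[section 2]{FGR}; compare \cite{Mi}. The underlying passage from invariant densities to Lagrange functions goes back to Darboux. For its relation to Crofton formulas and reversible Finsler metrics see \cite{AB}.

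Let $F\in C^3(M)$ be $\iota$-invariant, and write $\nabla=\nabla_y$. Since $V$ does not depend on the parametrization we may assume $y_\tau=W\bn$. Then $\theta_\tau=W_s$ and $(ds)_\tau=-\kappa W\,ds$. Integration by parts gives
\[
\frac{dV}{d\tau}=\int_{\Gamma_\tau}\big(\bn\cdot\nabla F-\bt\cdot\nabla F_\theta-(F+F_{\theta\theta})\kappa\big)W\,ds .
\]
Define $\rho$ and a remainder $R$, both of class $C^1$, by
\begin{equation}\label{rhoR}
g\rho:=F+F_{\theta\theta},\qquad R:=\bn\cdot\nabla F-\bt\cdot\nabla F_\theta-\rho h .
\end{equation}
Eliminating the curvature by $g\kappa=W+h$ we arrive at
\begin{equation}\label{D}
\frac{dV}{d\tau}=-\cD(\Gamma_\tau),\qquad \cD(\Gamma):=\int_\Gamma(\rho W^2-RW)\,ds .
\end{equation}
Next we differentiate $R$ with respect to $\theta$, at fixed $y$. Since $\bt_\theta=\bn$, $\bn_\theta=-\bt$ and $h_\theta=k$, the terms $\bn\cdot\nabla F_\theta$ cancel, and
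\begin{equation}\label{Rtheta}
-R_\theta=g\,\bt\cdot\nabla\rho+h\rho_\theta+k\rho=\dv(g\rho X).
\end{equation}
The divergence refers to the volume $dy\,d\theta$. Thus \eqref{transport} only says that $R$ is independent of $\theta$. Reflection symmetry removes the remaining function of $y$. Indeed \eqref{even} and \eqref{rhoR} imply $R\circ\iota=-R$, and therefore
\begin{equation}\label{Rint}
R(y,\theta)=\frac12\int_0^\pi\dv(g\rho X)(y,\theta+\alpha)\,d\alpha .
\end{equation}

Conversely, let $\rho$ be any smooth $\iota$-invariant function, and define $F$ by the integral in \eqref{F}. Two integrations by parts show $F+F_{\theta\theta}=g\rho$. Hence \eqref{D} and \eqref{Rint} hold for this pair $\rho,F$.

Finally, $Xh=hk/g$. The sets $M_\pm:=\{\pm h>0\}$ are therefore invariant under $\Psi^s$. They are interchanged by $\iota$. The orbits in $\{h=0\}$ are the lines through the origin. On $M_\pm$ we have
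\begin{equation}\label{first}
\dv(g\rho X)=\frac g{|h|}\,X(|h|\rho).
\end{equation}
So the solutions of \eqref{transport} on $M_\pm$ are the quotients $\rho=I/|h|$ with a first integral $I$. The choice $I=1$ shows that $\Psi^s$ preserves the measure $g|h|^{-1}dy\,d\theta$. That choice makes the integral in \eqref{F} diverge, however. We need a positive first integral which tends to zero with $h$.

\section{Characteristics of large amplitude}\label{s3}

On $M_+$ we use the coordinates $(\theta,h,k)$, and take the increasing angle $\theta$ as time. The characteristics then solve
\begin{equation}\label{osc}
h'=k,\qquad k'=-h+g(\theta)/h .
\end{equation}
This system has period $\pi$. We regard $\theta$ modulo $\pi$, and lift our results to $M_+$ at the end.

Large solutions of \eqref{osc} oscillate with a period close to $\pi$, in resonance with $g$. The use of the twist theorem to bound forced oscillations is due to Morris \cite{Mor}. At resonance we follow the strategy of Ortega \cite{Or}, who straightens the leading term of the return map. See \cite{CDL} for an application to another singular oscillator. The logarithmic potential of \eqref{osc} requires its own estimates, which we give in full.

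For small $\delta>0$ put $(u,v)=\sqrt\delta\,(h,k)$. Then $u'=v$, $v'=-u+\delta g/u$ is a Hamiltonian system with energy
\begin{equation}\label{E}
E=\tfrac12(u^2+v^2)-\delta g(\theta)\log u,\qquad E'=-\delta g'(\theta)\log u .
\end{equation}
We abbreviate
\begin{equation}\label{GL}
G:=\int_0^\pi g,\qquad \Lambda(\theta):=\int_0^\pi g(\theta+\psi)\log\sin\psi\,d\psi,\qquad a:=e^{-2\Lambda/G}.
\end{equation}

\begin{lem}\label{l1}
Let $J\subset(0,\infty)$ be a compact interval. For small $\delta$ there is a cross section $\Sigma$ of the flow, with coordinates $\theta\in\R/\pi\Z$ and $E$ in a neighbourhood of $J$, such that the following holds uniformly as $\delta\to0$.
\begin{itemize}
\item[(i)] Every point of phase space with $E\in J$ lies on an orbit segment between two successive crossings of $\Sigma$. Along this segment $E$ varies by $O(\delta)$.
\item[(ii)] For $E\in J$ the return map $\Pi$ preserves the integrals $\oint E\,d\theta$ over closed curves. In every $C^N$ norm it satisfies
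\begin{equation}\label{ret}
\Pi(\theta,E)=\Big(\theta+\pi+\frac{\delta G}{2E},\ E-\delta\Lambda'(\theta)\Big)+O(\delta^2).
\end{equation}
\item[(iii)] The segment which starts at $(\theta,E)\in\Sigma$, $E\in J$, contains a point with $k=0$, with angle $\theta+\pi+o(1)$, and with $-\delta\log h=E/g(\theta+\pi)+o(1)$.
\end{itemize}
\end{lem}

\begin{proof}
Fix a compact interval $J'\subset(0,\infty)$ with $J$ in its interior, and $c>0$ with $4c\max g<\min J'$. For fixed $\theta$, fixed $E\in J'$ and small $\delta$, equation \eqref{E} defines a closed convex curve in the half plane $u>0$, symmetric in $v$. We cut it into two arcs.

\emph{The outer arc.} Let $u=r\sin\psi$, $v=r\cos\psi$ and $z=\delta\log\sin\psi$. Then
\[
E=\tfrac12r^2-g(\theta)(z+\delta\log r).
\]
Regard $z\in[-c,0]$ as an independent variable for a moment. By the implicit function theorem this equation has a solution $r=r(\theta,E,z,\delta)$ which is smooth up to $\delta=0$, where $r^2=2(E+gz)$. It is bounded away from zero. Define $\psi_*\in(0,\pi/2)$ by $\sin\psi_*=e^{-c/\delta}$. The outer arc is given by this solution $r$, for $\psi_*\le\psi\le\pi-\psi_*$. Its end points are $(u_*,\pm v_*)$, where
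\[
(u_*,v_*)=r(\theta,E,-c,\delta)\,(\sin\psi_*,\cos\psi_*).
\]
The section $\Sigma$ consists of the points $(\theta,u_*,v_*)$.

On the outer arcs $\psi'=1-\delta g/r^2>0$. With $\varphi:=\theta-\psi$, and with $g,g'$ evaluated at $\varphi+\psi$, we obtain
\[
\frac{d\varphi}{d\psi}=\frac{\delta g}{r^2-\delta g},\qquad
\frac{dE}{d\psi}=-\frac{r^2g'\,(z+\delta\log r)}{r^2-\delta g}.
\]
The right hand sides are smooth functions of $(\varphi,E,\psi,z,\delta)$ which vanish at $z=\delta=0$. Put $\omega:=1+|\log\sin\psi|$. Taylor expansion in $(z,\delta)$ gives
\begin{equation}\label{outer}
\frac{d}{d\psi}(\varphi,E)=\delta\Big(\frac g{2E},\ -g'\big(\log\sin\psi+\tfrac12\log 2E\big)\Big)+O(\delta^2\omega^2).
\end{equation}
The whole right hand side is $O(\delta\omega)$. Both estimates also hold for all derivatives with respect to $(\varphi,E)$. Now $\omega\in L^2(0,\pi)$. By Gronwall's lemma, applied to \eqref{outer} and its variational equations, the solution operator stays $O(\delta)$-close to the identity in every $C^N$ norm. Up to an error $O(\delta^2)$ in $C^N$, we may therefore integrate the leading term of \eqref{outer} with $(\varphi,E)$ frozen. Extending the integration to $0<\psi<\pi$ causes an exponentially small error. Since $\int_0^\pi g'(\varphi+\psi)\,d\psi=0$, the passage from $\psi=\psi_*$ to $\psi=\pi-\psi_*$ has the form \eqref{ret}.

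\emph{The inner arc.} The rest of the energy curve is its part with $u\le u_*$. It is a graph over $|v|\le v_*$. There $q:=-\delta\log u$ satisfies $q\ge c/2$ and
\begin{equation}\label{q}
g(\theta)q+\tfrac12e^{-2q/\delta}=E-\tfrac12v^2 .
\end{equation}
Implicit differentiation shows that $q$ and all its derivatives in $(\theta,E,v)$ are bounded, uniformly in $\delta$. Hence $u=e^{-q/\delta}$ is exponentially small in $1/\delta$, with all these derivatives. In particular $v'>0$, and the right hand sides of
\[
\frac{d\theta}{dv}=\frac{u}{\delta g-u^2},\qquad \frac{dE}{dv}=\frac{g'qu}{\delta g-u^2}
\]
are exponentially small in every $C^N$ norm. This remains true if we take $v/v_*(\theta,E)\in[-1,1]$ as the independent variable, because $v_*$ and $1/v_*$ have uniformly bounded derivatives. The passage from $v=-v_*$ back to $\Sigma$ is therefore exponentially $C^N$-close to the identity in $(\theta,E)$. This proves (i) and \eqref{ret}. Evaluating \eqref{q} at $v=0$ proves (iii), since $-\delta\log h=q+\frac12\delta\log\delta$.

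The Poincar\'e--Cartan integral $\oint(v\,du-E\,d\theta)$ has the same value on a closed curve in $\Sigma$ and on its image under $\Pi$. On $\Sigma$ we have $u=v\tan\psi_*$, so that $v\,du$ is exact. This completes the proof of (ii).
\end{proof}

From now on we fix $J$ with $[\min a,2\max a]$ in its interior. On $\Sigma$ we introduce the coordinates
\[
\xi:=2\pi\int_0^\theta a\ \Big/\int_0^\pi a\ \in\R/2\pi\Z,\qquad \eta:=E/a(\theta).
\]
Because $a'/a=-2\Lambda'/G$, expansion \eqref{ret} becomes
\begin{equation}\label{twist}
\Pi(\xi,\eta)=(\xi+\delta b/\eta,\ \eta)+O(\delta^2),\qquad b:=\pi G\Big/\int_0^\pi a ,
\end{equation}
in every $C^N$ norm.

We use Moser's \emph{small twist theorem} \cite{Mo} in the following form. Let $\alpha\in C^\infty([1,2])$ have nowhere vanishing derivative. Then there exist $N$ and $\vep>0$, independent of $0<\delta\le1$, with the following property. Suppose a smooth map
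\[
(\xi,\eta)\mapsto(\xi+\delta\alpha(\eta),\eta)+\delta f(\xi,\eta),\qquad \|f\|_{C^N}<\vep,
\]
of $\R/2\pi\Z\times[1,2]$ is such that every closed $C^1$ graph over $\xi$ meets its image. Then, for a set of irrational rotation numbers of positive measure, there are invariant $C^1$ graphs over $\xi$ on which the map is conjugate to the corresponding rotation.

The theorem applies to \eqref{twist} for all small $\delta$. Indeed, a graph disjoint from its image would bound, together with that image, an annulus of nonzero area $\iint dE\,d\theta$. Lemma \ref{l1}(ii) excludes this.

To state the consequence, let $\ell:=-\log I_0=\frac12|y|^2-\log h$. This function is positive on $M_+$, and its sublevel sets are compact.

\begin{prop}\label{p1}
There are constants $0<c_1<c_2$ and $\delta_0>0$ such that for each $0<\delta\le\delta_0$ there exist
\begin{itemize}
\item[(i)] a continuous first integral $\chi_\delta:M_+\to[0,1]$ which equals $1$ for $\delta\ell\le c_1$ and vanishes for $\delta\ell\ge c_2$;
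\item[(ii)] an open invariant set $\Omega_\delta\subset M_+$ with $\{\delta\ell\le c_1\}\subset\Omega_\delta\subset\{\delta\ell\le c_2\}$, whose boundary lies in the closure of a single orbit.
\end{itemize}
\end{prop}

\begin{proof}
Invariant graphs with distinct irrational rotation numbers are disjoint. They are therefore ordered by their heights at $\xi=0$. Every uncountable set of reals contains a densely ordered subset, for example its two-sided condensation points. Hence we can select invariant graphs $\cC_\sigma$, indexed by $\sigma\in\mathbb Q\cap[0,1]$, which descend strictly as $\sigma$ increases. As in Urysohn's lemma,
\[
\chi_\delta(p):=\sup\big(\{0\}\cup\{\sigma:\ p\text{ lies below }\cC_\sigma\}\big)
\]
is continuous on $\Sigma$. The embedding $\Pi$ is close to the identity, modulo $\pi$, and maps each $\cC_\sigma$ onto itself. It therefore preserves both sides of each $\cC_\sigma$, and $\chi_\delta\circ\Pi=\chi_\delta$.

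By lemma \ref{l1}(i) we can extend $\chi_\delta$ continuously to the shell $\{E\in J\}$, as a constant along orbit segments. The extension equals $1$ near $E=\min J$ and $0$ near $E=\max J$. We continue it by these constants. In the same way, $\Omega_\delta$ consists of $\{E<\min J\}$ and of those points of the shell whose segments start strictly below $\cC_1$. Its boundary lies in the invariant torus through $\cC_1$. Every orbit is dense in that torus. This remains true for $\theta$ modulo $2\pi$, since the lift of an irrational rotation to the double cover is again an irrational rotation.

It remains to compare $E$ with $\ell$. Since $\log h\le|y|$, each of $\ell$ and $\frac12|y|^2-g\log h$ is comparable to $|y|^2+\max(0,-\log h)$, up to additive constants. Thus \eqref{E} gives
\[
C^{-1}\delta\ell-o(1)\le E\le C\delta\ell+o(1),
\]
uniformly on $M_+$ as $\delta\to0$. For suitable $c_1,c_2$, therefore, $\delta\ell\le c_1$ implies $E<\min J$, and $\delta\ell\ge c_2$ implies $E>\max J$.
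\end{proof}

The sets $\Omega_\delta$ exhaust $M_+$. In particular, \emph{every shrinker other than a line through the origin is bounded}. Moreover the invariant measure $gh^{-1}dy\,d\theta$ is finite on each $\Omega_\delta$. By Poincar\'e's theorem, \emph{recurrent points are dense in $M_+$}.

\section{Proof of theorem \ref{t1}}\label{s4}

We first construct a continuous admissible integral. Put $\delta_j=2^{-j}\delta_0$ and $L_j=c_1/\delta_j$. On $M_+$ let
\begin{equation}\label{Icont}
I:=e^{L_0/2}\sum_{j\ge0}e^{-L_j/2}\chi_{\delta_j}.
\end{equation}
This is a continuous first integral. Where $\ell\le L_0$ we have $I\ge1\ge I_0$. Where $L_{j-1}<\ell\le L_j$, the $j$-th term gives $I\ge e^{-L_{j-1}}\ge I_0$. On the other hand $\chi_{\delta_j}\neq0$ implies $\ell\le L_jc_2/c_1$. With $\beta:=c_1/(4c_2)$ this yields
\[
I\le e^{L_0/2}\sum_{j\ge0} e^{-L_j/4}e^{-\beta\ell}=CI_0^\beta .
\]
We extend $I$ to $M_-$ by $\iota$, and to $\{h=0\}$ by zero. The result is continuous and admissible. Since $I$ is invariant and $I_0\le I$, we also obtain $I_0\le I_*\le I$. The function $I_*$ is lower semicontinuous, and invariant under $\Psi^s$ and $\iota$. Hence $I_*$ is admissible, too.

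Now let $I$ be any admissible integral. The lower bounds \eqref{bounds} are immediate. If $\varphi$ denotes the polar angle of $y\ne0$, then $h=|y|\sin(\theta-\varphi)$ and
\[
F(y,\theta)=\frac12\int_0^\pi|\sin(\varphi+\psi-\theta)|\,\frac{(gI)(y,\varphi+\psi)}{|y|\sin\psi}\,d\psi .
\]
By \eqref{adm} the integrand is at most a constant times $(|y|\sin\psi)^{\beta-1}e^{-\beta|y|^2/2}$. This proves the upper bound \eqref{bounds}. For continuous $I$ it proves continuity of $F$ at $y\neq0$, by dominated convergence. Since $|y|^{\beta-1}$ is integrable along any closed immersed curve, $V$ is finite.

It remains to prove \eqref{mono}. We may not differentiate $I$, so we localize. Let $B\subset M_+$ be a flow box of $X$, with transverse coordinate $w\in\R^2$. Let $\zeta\in C_c^\infty(B)$, and let $f=f(w)$ be smooth. Extend $\zeta$ and $f$ to $\iota B$ by symmetry, and put $\tilde\rho:=\zeta f/|h|$. Let $\tilde F$ be the associated integral \eqref{F}. Then \eqref{D}, \eqref{Rint} and \eqref{first} give
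\begin{equation}\label{local}
\begin{split}
\Big[\int_{\Gamma_\tau}\tilde F\,ds\Big]_{\tau_1}^{\tau_2}
={}&-\int_{\tau_1}^{\tau_2}\!\int_{\Gamma_\tau}\tilde\rho\,W^2\,ds\,d\tau\\
&+\frac12\int_{\tau_1}^{\tau_2}\!\int_{\Gamma_\tau}W\int_0^\pi\frac{gf\,X\zeta}{|h|}(y,\theta+\alpha)\,d\alpha\,ds\,d\tau .
\end{split}
\end{equation}
No derivative of $f$ occurs here. For a fixed solution and fixed $\zeta$, each side of \eqref{local} is the integral of $f$ against a finite signed Borel measure with compact support in the $w$-plane. The two measures agree on smooth functions, and hence coincide. Therefore \eqref{local} holds for all bounded Borel functions $f$.

For $\vep>0$ let $I_\vep:=I$ where $I>\vep$, and $I_\vep:=0$ elsewhere. This is a bounded Borel first integral. By \eqref{adm} it vanishes outside $K\cup\iota K$, for some compact $K\subset M_+$. Choose finitely many functions $\zeta_i$, each supported in a flow box, with $\sum\zeta_i=1$ near $K$. In each box $I_\vep$ is a function of $w$ alone. We apply \eqref{local} with $\zeta=\zeta_i$, $f=I_\vep$ and add. The last terms cancel, because $\sum X\zeta_i=0$ on $K\cup\iota K$. This proves \eqref{mono} for the weight $I_\vep/|h|$. Monotone convergence for $\vep\searrow0$ proves \eqref{mono} for $\rho$, with the dissipation integral restricted to $\{h\neq0\}$.

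That restriction is immaterial. Along any curve $h_s=\kappa k$, so that $\kappa k=0$ almost everywhere on $\{h=0\}$. The points with $h=k=0$ are passages through the origin, and are finite in number. Hence $\kappa=0$, and thus $W=0$, almost everywhere on $\{h=0\}$. Theorem \ref{t1} is proved. \hfill$\Box$

\section{Proof of corollary \ref{c1}}\label{s5}

We argue along the lines of \cite{Hu}. By \eqref{mono} and \eqref{bounds},
\begin{equation}\label{fin}
\sup_\tau\int_{\Gamma_\tau}e^{-|y|^2/2}ds<\infty,\qquad
\int^\infty\!\!\int_{\Gamma_\tau}W^2e^{-|y|^2/2}\,ds\,d\tau<\infty .
\end{equation}
Choose $\tau_j'\in[\tau_j,\tau_j+1]$ such that $\int W^2e^{-|y|^2/2}ds\to0$ on the curves $\Gamma^j:=\Gamma_{\tau_j'}$. For $\zeta\in C_c^1(\R^2)$ we have
\[
\frac d{d\tau}\int\zeta\,d\mu_\tau=\int_{\Gamma_\tau}\Big(\bn\cdot\nabla\zeta-\zeta\,\frac{h+W}g\Big)W\,ds .
\]
By \eqref{fin} and the Cauchy--Schwarz inequality, the integral of this expression between $\tau'_j$ and $\tau_j+\tau$ tends to zero for each fixed $\tau$. It therefore suffices to identify a subsequential limit of the $\Gamma^j$.

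Parametrize $\Gamma^j$ periodically by arclength $s\in\R$. Then
\[
y_s=\bt,\qquad \theta_s=(h+W)/g .
\]
Suppose the base points $(y,\theta)(0)$ converge along a subsequence. The lengths of these $\Gamma^j$ are bounded below, because closed curves satisfy $\int|\kappa|\,ds\ge2\pi$. Hence $W\to0$ in $L^2_{\rm loc}(\R)$. By Gronwall's lemma the curves converge in $C^1_{\rm loc}(\R)$ to a shrinker.

Assume first that some such limit has $h\ne0$. It is bounded, by section \ref{s3}. The first estimate \eqref{fin} then bounds the total lengths of the $\Gamma^j$ along this subsequence. We may assume that the lengths converge. The limit is then periodic, and the entire curves converge in $C^1$ to a closed, possibly multiply covered shrinker.

Otherwise all such limits are lines through the origin. Mark the parameters at which $\Gamma^j$ crosses the unit circle outwards. A line through the origin has exactly one such crossing, and it is transverse. Therefore the arclength distances between different marks tend to infinity. For the same reason, every point of $\Gamma^j$ with $|y|\le r$ lies within arclength $r+2$ of a mark, for fixed $r$ and large $j$. By \eqref{fin} the number of marks is bounded. Along a subsequence this number is constant, and the curve converges to a line around each mark. The arclength measures converge to the sum of these lines. \hfill$\Box$

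\section{Proof of theorem \ref{t2}}\label{s6}

Assume (c), and let $Q(\cdot,\cdot)$ denote the associated bilinear form. The function $\rho=Q(\bt)^{-1/2}e^{-Q(y)/2}$ satisfies
\[
X\log\rho=-hQ(\bt,\bn)-Q(y,\bt)=-kQ(\bt)=-k/g .
\]
This is \eqref{transport}, and proves (b). If $\rho$ is as in (b), then so is $\rho+\rho\circ\iota$. Section \ref{s2} provides a smooth positive $F$ with $R=0$, and (a) follows.

Now assume (a). Reversed solutions are solutions, so we may replace $F$ by $F+F\circ\iota$ and use section \ref{s2}. We prove (c) in three steps.

\medskip\noindent
\emph{Step 1: $R=0$ on $M_+$.} In other words, $F$ must arise from Matano's construction.

Every smooth closed immersed curve is the initial value of a solution \cite{Ang}. Hence \eqref{D} gives $\cD(\Gamma)\ge0$ for all such curves, where $W$ stands for the expression $g\kappa-h$. By approximation the same holds for closed immersed curves which are $C^1$ and piecewise smooth. Any two line elements $p_1,p_2\in M$ can be joined by an oriented arc of this class.

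Following the idea of Ma\~n\'e's action potential \cite{Man}, we fix a base point in $M$ and let $S(p)$ be the infimum of $\cD$ over all arcs from the base point to $p$. Closing these arcs by one fixed return arc shows that $S(p)$ is finite. By definition,
\begin{equation}\label{sub}
S(p_2)-S(p_1)\le\cD(\Gamma)\qquad\text{for every arc $\Gamma$ from $p_1$ to $p_2$.}
\end{equation}
Shrinker arcs have $\cD=0$. So $S$ is nonincreasing along $\Psi^s$. Consider the shrinker arc from $p$ to $\Psi^1p$. Adding a small cubic polynomial to its parametrization, we can move its end points and end tangents to any nearby $p_1,p_2$. The resulting $W$ is of the order of the displacement. Thus
\begin{equation}\label{near}
S(p_2)-S(p_1)\le C\big(|p_1-p|+|p_2-\Psi^1p|\big)
\end{equation}
for $p_1$ near $p$ and $p_2$ near $\Psi^1p$, locally uniformly in $p$.

We claim that $S$ is a first integral on $M_+$. Let $p\in M_+$ and $s>0$. Since recurrent points are dense, there are $p^j\to p$ and $s_j\to\infty$ with $\Psi^{s_j}p^j\to p$. Two applications of \eqref{near}, with monotonicity in between, give
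\[
S(p)\le S(\Psi^{s_j-1}p^j)+o(1)\le S(\Psi^{s+1}p^j)+o(1)\le S(\Psi^sp)+o(1).
\]
Hence $S(\Psi^sp)=S(p)$, as claimed. With $p_1=p$, estimate \eqref{near} now shows that $S$ is locally Lipschitz on $M_+$.

At a point of differentiability of $S$ we have $XS=0$. Apply \eqref{sub} to short arcs of arbitrary constant curvature which start at that point. Their lifts to $M$ have the tangent $X+(W/g)\partial_\theta$. Therefore $WS_\theta/g\le\rho W^2-RW$ for all real $W$. This forces
\[
S_\theta=-gR\qquad\text{almost everywhere on }M_+ .
\]
By proposition \ref{p1}(ii), $S$ takes a constant value $S_0$ on $\partial\Omega_\delta$. Let $\zeta:=S-S_0$ in $\Omega_\delta$, and $\zeta:=0$ elsewhere. Then $\zeta$ is Lipschitz with compact support, and $X\zeta=0$ almost everywhere. Integrating over $M$ and using \eqref{Rtheta} we find
\[
0=\int g\rho\,X\zeta=-\int\zeta\dv(g\rho X)=\int\zeta R_\theta=-\int\zeta_\theta R=\int_{\Omega_\delta}gR^2 .
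\]
The sets $\Omega_\delta$ exhaust $M_+$, so that $R=0$ there. By \eqref{Rtheta} and \eqref{first}, the product $h\rho$ is a first integral on $M_+$.

\medskip\noindent
\emph{Step 2: the function $\lambda:=a/g$ is constant.}

Consider an orbit in $M_+$ through the point $(\xi,\eta)=(0,1)$ of $\Sigma$. Let $i_\delta$ be the value of $h|\rho|$ on it. By \eqref{twist}, the first $O(1/\delta)$ returns have $\eta=1+O(\delta)$, and $\xi$ advances in steps of $\delta b+O(\delta^2)$. These returns therefore approximate every point of the curve $E=a(\theta)$. For any given $\theta$, lemma \ref{l1}(iii) provides points $p_\delta$ on the orbit whose angles tend to $\theta$ modulo $\pi$, and at which
\begin{equation}\label{bounce}
|y|=h,\qquad -\delta\log h\to\lambda(\theta)\qquad(\delta\to0).
\end{equation}
In particular $\rho(p_\delta)\to\rho(0,\theta)$.

By \eqref{rhoR} we have $\int_0^{2\pi} g\rho(0,\theta)\,d\theta=\int_0^{2\pi} F(0,\theta)\,d\theta>0$. So $\rho(0,\theta_0)\neq0$ for some $\theta_0$, and \eqref{bounce} gives
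\[
-\delta\log i_\delta\to\lambda_0:=\lambda(\theta_0).
\]
Now evaluate the same number $i_\delta$ at the points $p_\delta$ which belong to an arbitrary angle $\theta$. Since $\rho$ is locally bounded we obtain $\lambda(\theta)\le\lambda_0$, with equality if $\rho(0,\theta)\ne0$. Thus $\rho(0,\cdot)$ vanishes on the open set $\{\lambda<\lambda_0\}$. For $\theta$ in that set, $\rho\in C^1$ implies $|\rho(p_\delta)|\le Ch$. Then $i_\delta\le Ch^2$, and $2\lambda(\theta)\le\lambda_0$. The continuous function $\lambda$ therefore attains its maximum $\lambda_0>0$ and omits the interval $(\lambda_0/2,\lambda_0)$. It must be constant.

\medskip\noindent
\emph{Step 3: solving for $g$.}

By \eqref{GL} and step 2,
\begin{equation}\label{liou}
g'/g=-2\Lambda'/G .
\end{equation}
This is a form of the half-Laplacian Liouville equation on the circle, whose solutions are known to be Poisson kernels; see \cite{DMR}. We include a short derivation. Write $\pi g/G=\sum_m g_me^{2im\theta}$, so that $g_0=1$, and put
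\[
A(z):=1+2\sum_{m\ge1}g_mz^m .
\]
This function is holomorphic in the unit disc and smooth up to the boundary. For $z=e^{2i\theta}$ we have $\re A=\pi g/G>0$. Recall that
\[
\int_0^\pi e^{2im\psi}\log\sin\psi\,d\psi=-\frac{\pi}{2|m|},\qquad m\ne0 .
\]
Hence \eqref{liou} reads $g'/g=-2\im A$. On the other hand $\frac{d}{d\theta}\re A=-2\im(zA')$. Together these give $\im(2zA'-A^2)=0$ on the unit circle. The holomorphic function $2zA'-A^2$ is therefore constant, and equal to its value $-1$ at $z=0$.

The function $B:=(A-1)/(A+1)$ now satisfies $|B|<1$ on the closed disc, and $zB'=B$. Thus $B=g_1z$ with $|g_1|<1$, and
\[
\frac{G}{\pi g(\theta)}=\frac1{\re A}=\frac{|e^{-i\theta}-g_1e^{i\theta}|^2}{1-|g_1|^2}.
\]
The right hand side is a positive definite quadratic form in $\bt$. This is (c), and theorem \ref{t2} is proved. \hfill$\Box$

\section{Proof of corollary \ref{c2}}\label{s7}

Let $\mathcal E$ be the Euler--Lagrange expression of $\int_\Gamma F$. It is affine in the second fundamental form, with coefficients given by $F$ and its first two derivatives. By short time existence and our assumption, $\int_\Gamma\mathcal EW\le0$ on every smooth closed oriented immersed hypersurface.

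Fix a two-dimensional subspace $P\subset\R^{n+1}$ and a closed immersed curve $\Gamma$ in $P$. We claim that the same inequality holds on the cylinder $\Gamma\times P^\perp$. For $n=1$ there is nothing to prove. For $n\ge2$ choose orthonormal coordinates in which $P$ is the $(y_1,y_2)$-plane. Let $e$ be the first unit vector of $\R^n$, and consider the closed hypersurfaces
\[
\big\{\big(y_1,\ (N+y_2)\omega-Ne\big):\ (y_1,y_2)\in\Gamma,\ \omega\in S^{n-1}\big\}\subset\R\times\R^n .
\]
For $N\to\infty$ they converge to the cylinder, locally smoothly. Their curvatures are uniformly bounded, and their area in balls of radius $r\ge1$ is at most $Cr^{n-1}$. Moreover $|W|\le C(1+|y|)$. The rapid decay of $F$ and its derivatives lets us pass to the limit, and the claim follows.

On the cylinder, \eqref{amcf} reduces to \eqref{resc} with
\[
g=f(f+f''),\qquad f(\theta):=\Phi(\bn).
\]
This $g$ is smooth and positive, and satisfies \eqref{even}. The integral $\int\mathcal EW$ over the cylinder is the derivative, along \eqref{resc}, of the planar functional \eqref{V} with the positive $C^3$ Lagrange function
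\[
\bar F(y,\theta):=\int_{P^\perp}F(y+y',\bn)\,dy' .
\]
Theorem \ref{t2} gives $g=1/Q(\bt)$.

The closed convex curve with support function $h=f$ has $1/\kappa=f+f''$. It therefore satisfies $g\kappa=h$. Thus it is an embedded closed shrinker of the isotropic flow for the metric $Q$. By \cite{AL} the only such curve is a $Q$-circle about the origin. Hence $\Phi^2$ is quadratic on $P$. Since $P$ was arbitrary, $\Phi$ satisfies the parallelogram law. \hfill$\Box$

\section{Concluding remarks}\label{s8}

We add some comments on entropy, on the singularity of the weight, and on our assumptions.

As in the isotropic case, theorem \ref{t1} provides an \emph{entropy}: the supremum of $V((\gamma-x_0)/r)$ over all centres $x_0$ and scales $r>0$. It is nonincreasing under \eqref{flow}. By \eqref{bounds} and a dyadic decomposition it is comparable to the supremum of the length ratios $r^{-1}\operatorname{length}(\gamma\cap B_r(x_0))$, and in particular it is finite.

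The singularity of $\rho$ at $h=0$ can be traded for a degeneracy. Our proof of \eqref{mono} used only the upper bound in \eqref{adm}. It therefore applies to $I^{2/\beta}$, with $I$ from \eqref{Icont}. The resulting $\rho$ and $F$ extend to bounded continuous functions on all of $M$. The weight then vanishes precisely at $h=0$, and $F$ vanishes precisely at $y=0$. Since $W=0$ almost everywhere on $\{h=0\}$, this Lyapunov function is still strict.

Outside the case \eqref{quad} one of these two defects must occur, even if we drop both regularity of $\rho$ and the symmetry \eqref{even}. Suppose $h\rho$ is a first integral on $M_+$ and $\log\rho$ is bounded near $y=0$. In the proof of lemma \ref{l1}, assumption \eqref{even} only served to reduce $\theta$ modulo $\pi$ and to evaluate the terms of order $\delta$. Parts (i) and (iii) hold without it. Comparing $h\rho$ at two successive points from part (iii) gives $g(\theta+\pi)=g(\theta)$. Then \eqref{bounce} shows that $\lambda$ is constant, and step 3 of section \ref{s6} yields \eqref{quad}. Thus Mikayelyan's equation \eqref{transport} has a smooth positive solution only in the case \eqref{quad}, among all smooth $g>0$. For all other anisotropies in theorem \ref{t1}, necessarily $\beta<1$.

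Theorem \ref{t1} itself relies on the symmetry \eqref{even} through \eqref{Rint}, and on smoothness of $g$ through the twist theorem. We have not controlled $\beta$ in the crystalline limit. Nor does corollary \ref{c2} exclude singular Lagrange functions for hypersurfaces of dimension $n\ge2$. Their shrinkers are no longer the orbits of an ordinary differential equation, and a construction would need a different idea.

\end{document}
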